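\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the weakly nonlinear time-adiabatic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sparber's time-adiabatic theorem for weakly nonlinear Schr\"odinger equations. It rests on a Sobolev bound for the linear propagator which is uniform in the adiabatic parameter, followed by one integration by parts and one contraction. No higher order expansion is needed, the initial data need not be super-adiabatic, and the error is controlled in $H^k$ rather than in $L^2$. We also show how the rate of convergence depends on the time regularity of the potential.
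\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum system which starts in an isolated eigenstate of a slowly varying Hamiltonian follows that eigenstate, up to a phase and a small error. This is the time-adiabatic theorem of Born and Fock \cite{BoFo} and Kato \cite{Ka}. We are interested in its counterpart for the weakly nonlinear Cauchy problem
\begin{equation}\label{eq:nls}
i\eps\partial_t\psi^\eps=H(t)\psi^\eps+\lambda\eps|\psi^\eps|^{2\sigma}\psi^\eps,\qquad \psi^\eps_{\mid t=t_0}=\psi^\eps_{\rm in},
\end{equation}
where $x\in\R^d$, $0<\eps\le1$, and $H(t)=-\frac12\Delta+V(t,x)$ with $V$ real-valued. Sparber \cite{Sp} showed that linear bound states remain adiabatically stable under \eqref{eq:nls}, and that the nonlinearity contributes a phase of order one.

Several other nonlinear adiabatic theorems are known. Coherent states are treated in \cite{CF}. For couplings which do not vanish with $\eps$, Gang and Grech \cite{GG} study small ground states in $d=3$ by dispersive estimates, and Fermanian Kammerer and Joye \cite{FJ} allow nonlinearities depending on finitely many components of the solution. Recently, Bachmann and Schraven \cite{BS} used a relative energy to handle ground states of the repulsive Gross--Pitaevskii equation in a trap. None of these results contains the one of \cite{Sp}, in which the dimension, the power $\sigma$, the sign of $\lambda$ and the position of the eigenvalue are all arbitrary. To our knowledge, the proof in \cite{Sp} is the only one available.

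To state the result, let $\chi(t)$ be a normalized eigenfunction of $H(t)$ with eigenvalue $E(t)$. We take the $L^2$ inner product to be linear in its first argument, and set $P=\langle\,\cdot\,,\chi\rangle\chi$ and $Q=1-P$. The Berry phase \cite{Be} and the nonlinear phase are
\[
\beta(t)=\int_{t_0}^t\langle\partial_t\chi(r),\chi(r)\rangle\,dr\in i\R,\qquad
\theta(t)=\lambda\int_{t_0}^t\|\chi(r)\|_{L^{2\sigma+2}}^{2\sigma+2}\,dr\in\R .
\]
Given a compact interval $J$, we measure regularity in time by
\[
\omega(\eps)=\sup\big\{\|\xi(t)-\xi(r)\|_{H^k}\ :\ t,r\in J,\ |t-r|\le\eps\big\},\qquad \xi:=Q\partial_t\chi .
\]

\begin{theorem}\label{thm:main}
Let $\sigma\in\N$, $\lambda\in\R$, and let $k>\frac d2$ be real. Let $I\ni t_0$ be an open interval and $V\in C^1_{\rm b}(I;\mathcal S(\R^d))$. Suppose that $E(t)$ is a simple eigenvalue of $H(t)$ with
\[
\inf_{t\in I}{\rm dist}\big(E(t),{\rm spec}(H(t))\setminus\{E(t)\}\big)=\delta>0,
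\]
and that $\chi\in C^1(I;L^2(\R^d))$ is a corresponding normalized eigenfunction.

Then, for each compact interval $J\subset I$ containing $t_0$, we have $\omega(\eps)\to0$ as $\eps\to0$, and there are $c,C>0$ with the following property. Whenever
\[
\kappa:=\|\psi^\eps_{\rm in}-\chi(t_0)\|_{H^k}+\eps+\omega(\eps)\le c,
\]
problem \eqref{eq:nls} has a unique solution $\psi^\eps\in C(J;H^k(\R^d))$, and
\[
\sup_{t\in J}\big\|\psi^\eps(t)-\chi(t)e^{-i\varphi^\eps(t)}\big\|_{H^k}\le C\kappa,\qquad
\varphi^\eps(t)=\frac1\eps\int_{t_0}^tE(r)\,dr+\theta(t)-i\beta(t).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, let $\|\psi^\eps_{\rm in}-\chi(t_0)\|_{H^k}\le C_0\eps$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] the first corrector $v_1$ of \cite{Sp}, recalled in \eqref{eq:v1}, is in $C^1(J;H^{k+2})$;
\item[(b)] $\partial_tV:J\to\mathcal S(\R^d)$ is Lipschitz, for instance $V\in C^2(I;\mathcal S(\R^d))$.
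\end{itemize}
Then there are $\eps_0,C>0$ such that for $0<\eps\le\eps_0$ problem \eqref{eq:nls} has a unique solution $\psi^\eps\in C(J;H^k(\R^d))$, and
\[
\sup_{t\in J}\big\|\psi^\eps(t)-\chi(t)e^{-i\varphi^\eps(t)}\big\|_{H^k}\le C\eps .
\]
\end{corollary}

This contains \cite[Theorem 1.1]{Sp}. There the error is estimated in $L^2$, and the data are required to satisfy
\begin{equation}\label{eq:prepared}
\|\psi^\eps_{\rm in}-\chi(t_0)-\eps\gamma^\eps\|_{H^k}\le C_0\eps^{k+1},\qquad
\gamma^\eps=\sum_{n=1}^N\eps^{n-1}v_n(t_0),
\end{equation}
where the $v_n$ are the correctors of an asymptotic expansion. Since $\gamma^\eps$ is bounded in $H^k$, such data are within $O(\eps)$ of $\chi(t_0)$.

The time regularity calls for a comment. The statement in \cite{Sp} lists only $V\in C^1_{\rm b}$, but the construction behind \eqref{eq:prepared} computes $v_{n+1}$ from $\partial_tv_n$, and it uses that every $v_n$ is $C^1$ on $I$ with values in every Sobolev space \cite[Lemma 3.3]{Sp}. This does not follow from $V\in C^1_{\rm b}$ and must be counted among the hypotheses. Condition (a) retains only the case $n=1$. If one asks merely that $\gamma^\eps$ be defined at $t_0$, then the rate $O(\eps)$ is \emph{false}, already for $\lambda=0$; see Proposition \ref{prop:example}. Theorem \ref{thm:main} gives the correct bound for that case.

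The proof in \cite{Sp}, which follows \cite{CMS}, estimates the spatial derivatives of the error one after another. Each derivative costs a factor $\eps^{-1}$, because $[\nabla,H]\ne0$. This loss is paid for by an expansion to order $N>k$, which in turn forces \eqref{eq:prepared}. We avoid the loss by measuring Sobolev regularity with an operator which \emph{commutes} with $H(t)$, namely
\[
B(t)=H(t)-E(t)+P(t).
\]
Its powers show that the linear propagator is bounded on $H^k$ uniformly in $\eps$. Its inverse shows that the leading order term solves Duhamel's equation up to a small error. A single contraction on all of $J$ then gives existence and the error bound together. Thus the hierarchy of correctors, the Moser estimate, the induction on derivatives, the local existence theory and the continuation argument of \cite{Sp} are all dispensed with.

The individual tools are classical. The leading order term is that of \cite{Sp}. The integration by parts is Kato's \cite{Ka}, and first order corrections of this kind also appear in \cite{GG}. Smoothing in time in order to treat $C^1$ Hamiltonians is familiar from the linear theory \cite{AvEl,Sc}. Time-dependent norms adapted to the generator belong to Kato's theory of evolution equations \cite{Ka2}; see \cite[Section 2]{MR} for a related Gronwall and interpolation argument. Norms built from a fixed fast operator are standard in averaging for NLS \cite{BCM,FMS}. The weighted norm in the contraction is Bielecki's \cite{Bi}. Our contribution is to combine these tools so that no expansion is needed.

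In Section \ref{sec:constr} we write down the approximate solution, and Section \ref{sec:frame} contains the two linear lemmas. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:stab}. Section \ref{sec:ext}, which is not needed for these proofs, treats weaker couplings and the counterexample.

\section{Construction of the approximate solution}\label{sec:constr}

From now on the hypotheses of Theorem \ref{thm:main} are in force and $J$ is fixed. A dot denotes $\partial_t$, and constants never depend on $\eps$ or $\psi^\eps_{\rm in}$. Put
\[
L(t)=H(t)-E(t),\qquad F(z)=|z|^{2\sigma}z .
\]
Writing $\psi^\eps=\exp\big(-\frac i\eps\int_{t_0}^tE\big)\,w$ turns \eqref{eq:nls} into
\begin{equation}\label{eq:w}
\dot w+\frac i\eps Lw=-i\lambda F(w),\qquad w(t_0)=\psi^\eps_{\rm in}.
\end{equation}
We have to compare $w$ with the $\eps$-independent function
\[
u=e^{-\beta-i\theta}\chi,\qquad\text{which satisfies}\quad Lu=0,\quad u(t_0)=\chi(t_0).
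\]
The phases are defined so that $\dot\beta\chi=P\dot\chi$ and $\dot\theta\chi=\lambda PF(\chi)$. Since $|e^{-\beta-i\theta}|=1$, the amount by which $u$ fails to solve \eqref{eq:w} is therefore
\begin{equation}\label{eq:f}
f:=\dot u+i\lambda F(u)=e^{-\beta-i\theta}\big(\xi+i\lambda QF(\chi)\big).
\end{equation}
This residual is not small, but it is \emph{orthogonal} to $\chi$. The first corrector of \cite{Sp} is the solution of
\begin{equation}\label{eq:v1}
Lv_1=if,\qquad Pv_1=0 .
\end{equation}

\section{A framework for uniform linear estimates}\label{sec:frame}

We use three standard facts about the spaces $H^s=H^s(\R^d)$.
\begin{itemize}
\item Multiplication by a Schwartz function is bounded on $H^s$ for every $s\in\R$, with norm controlled by finitely many seminorms.
\item For $k>\frac d2$ the space $H^k$ is an algebra \cite[Appendix A]{Tao}. Hence $F$, a polynomial in $z$ and $\bar z$, is a $C^1$ map of $H^k$ (over $\R$) which is Lipschitz on bounded sets.
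\item A linear operator with norm at most $M$ on both $L^2$ and $H^{s}$ has norm at most $M$ on $H^k$ for $0\le k\le s$ \cite[Chapter 6]{BL}.
\end{itemize}

\begin{lemma}\label{lem:B}
For every $s\ge0$ we have $E\in C^1(I)$ and $\chi\in C^1(I;H^s)$. The operator $B(t)=L(t)+P(t)$ is an isomorphism $H^{s+2}\to H^s$, and both $B$ and $B^{-1}$ are $C^1$ in $t$ in operator norm. Moreover, $BL=LB$ and $LB^{-1}=Q$.
\end{lemma}

\begin{proof}
By self-adjointness,
\[
\big(E(t)-E(r)\big)\langle\chi(t),\chi(r)\rangle=\big\langle(V(t)-V(r))\chi(t),\chi(r)\big\rangle ,
\]
so $E\in C^1$, with $\dot E=\langle\dot V\chi,\chi\rangle$. Iterating $\chi=(1-\frac12\Delta)^{-1}(1+E-V)\chi$ gives $\chi\in C^1(I;H^s)$ for all $s$. In particular, $B\in C^1(I;\mathcal L(H^{s+2},H^s))$.

The self-adjoint operator $B$ equals $1$ on ${\rm span}(\chi)$ and $L$ on its orthogonal complement. This gives $BL=LB$, and by the gap condition $B:H^2\to L^2$ is bijective, with $LB^{-1}=Q$. If $Bh=g\in H^s$, then iterating
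\[
h=(1-\tfrac12\Delta)^{-1}\big(g+(1+E-V-P)h\big)
\]
gives $h\in H^{s+2}$. So $B:H^{s+2}\to H^s$ is a bounded bijection, hence an isomorphism. Finally, inversion is a smooth map on the set of isomorphisms.
\end{proof}

In particular $\xi\in C(J;H^k)$, and so $\omega(\eps)\to0$ by uniform continuity.

Let $U(t,r)$ be the propagator of $i\eps\dot w=L(t)w$. On each $H^s$, $s\in\R$, the operator $L(t)$ is a bounded, norm-continuous perturbation of $-\frac12\Delta$. Thus, for fixed $\eps$, $U$ is given by the Dyson series in the interaction picture, cf.\ \cite[Section X.12]{RS}. It is bounded and jointly strongly continuous on each $H^s$, with $U(t,t)=1$, and for $g\in H^{s+2}$ one has, in $H^s$,
\[
i\eps\partial_tU(t,r)g=L(t)U(t,r)g,\qquad i\eps\partial_rU(t,r)g=-U(t,r)L(r)g .
\]
Integrating $\partial_r\big(U(t,r)h(r)\big)$ gives Duhamel's identity
\begin{equation}\label{eq:duhamel}
h(t)=U(t,t_0)h(t_0)+\int_{t_0}^tU(t,r)\Big(\dot h+\frac i\eps Lh\Big)(r)\,dr
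\end{equation}
for all $h\in C(J;H^{s+2})\cap C^1(J;H^s)$. The next lemma is the key point.

\begin{lemma}\label{lem:U}
There is an $M\ge1$ such that $\|U(t,r)\|_{H^k\to H^k}\le M$ for all $t,r\in J$ and all $\eps>0$.
\end{lemma}

\begin{proof}
Let $m\ge0$ be an integer and $A=B^m$. By Lemma \ref{lem:B}, $A(t):H^{2m}\to L^2$ is a $C^1$ family of isomorphisms which commutes with $L(t)$ and does not depend on $\eps$. For $g\in H^{2m+2}$, the function $y(t)=A(t)U(t,r)g$ lies in $C(J;H^2)\cap C^1(J;L^2)$ and solves
\[
\dot y=-\frac i\eps Ly+\dot AA^{-1}y .
\]
Since $L$ is self-adjoint, the singular term drops out of the energy identity:
\[
\Big|\frac d{dt}\|y\|_{L^2}^2\Big|\le2K\|y\|_{L^2}^2,\qquad K:=\sup_J\|\dot AA^{-1}\|_{L^2\to L^2}.
\]
Hence $\|A(t)U(t,r)g\|_{L^2}\le e^{K|J|}\|A(r)g\|_{L^2}$. By density, $U(t,r)$ is bounded on $H^{2m}$, uniformly in $t$, $r$ and $\eps$. Now interpolate between $m=0$ and any $m\ge k/2$.
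\end{proof}

\section{Nonlinear stability}\label{sec:stab}

\subsection{The approximate fixed point}
For $w\in C(J;H^k)$ define $\mathcal Tw\in C(J;H^k)$ by
\[
(\mathcal Tw)(t)=U(t,t_0)\psi^\eps_{\rm in}-i\lambda\int_{t_0}^tU(t,r)F(w(r))\,dr .
\]
A solution $w\in C(J;H^k)$ of \eqref{eq:w} lies in $C^1(J;H^{k-2})$, so $w=\mathcal Tw$ by \eqref{eq:duhamel}. Conversely, differentiating $w=\mathcal Tw$ in $H^{k-2}$ gives \eqref{eq:w}.

\begin{proposition}\label{prop:res}
There is a $C_1>0$ such that $\sup_J\|\mathcal Tu-u\|_{H^k}\le C_1\kappa$.
\end{proposition}

\begin{proof}
Applying \eqref{eq:duhamel} to $u$ and using $Lu=0$, we find
\[
(\mathcal Tu-u)(t)=U(t,t_0)\big(\psi^\eps_{\rm in}-\chi(t_0)\big)-\int_{t_0}^tU(t,r)f(r)\,dr .
\]
The first term is at most $M\kappa$ in $H^k$. For the second, let $v=B^{-1}f\in C(J;H^{k+2})$, so that $Lv=Qf=f$. Apart from $\xi$, everything on the right of \eqref{eq:f} is $C^1$ in time, and so is $B^{-1}$. Therefore
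\[
\|v(t)-v(r)\|_{H^{k+2}}\le C\big(\eps+\omega(\eps)\big)\le C\kappa\qquad\text{for }|t-r|\le\eps .
\]
Extend $v$ continuously by a constant to the right of $J$, and let $h(t)=\frac1\eps\int_t^{t+\eps}v(r)\,dr$. Then $\eps\dot h(t)=v(t+\eps)-v(t)$, and so on $J$
\begin{equation}\label{eq:h}
\|v-h\|_{H^{k+2}}+\eps\|h\|_{H^{k+2}}+\eps\|\dot h\|_{H^{k+2}}\le C\kappa .
\end{equation}
Writing $f=L(v-h)+Lh$ and applying \eqref{eq:duhamel} to $h$, we obtain
\[
\int_{t_0}^tU(t,r)f(r)\,dr=\int_{t_0}^tU(t,r)\big(L(v-h)+i\eps\dot h\big)(r)\,dr-i\eps\big(h(t)-U(t,t_0)h(t_0)\big).
\]
By Lemma \ref{lem:U} and \eqref{eq:h}, the right-hand side is at most $C\kappa$ in $H^k$.
\end{proof}

When $v$ is $C^1$ in time, no averaging is needed: one simply takes $h=v$.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=1+\sup_J\|\chi\|_{H^k}$, and let $\Lambda>0$ be a Lipschitz constant for $\lambda F$ on the closed ball of radius $R$ in $H^k$. Equip $C(J;H^k)$ with the complete norm
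\[
\|w\|_\mu=\sup_{t\in J}e^{-\mu|t-t_0|}\|w(t)\|_{H^k},\qquad\mu=2M\Lambda .
\]
If $w$ and $\tilde w$ take values in that ball, then Lemma \ref{lem:U} gives
\begin{equation}\label{eq:contr}
\|\mathcal Tw-\mathcal T\tilde w\|_\mu\le M\Lambda\|w-\tilde w\|_\mu\int_0^\infty e^{-\mu\tau}\,d\tau=\tfrac12\|w-\tilde w\|_\mu .
\end{equation}
Set $c=(2C_1)^{-1}e^{-\mu|J|}$, let $\kappa\le c$, and consider the closed set
\[
X=\{w\in C(J;H^k)\ :\ \|w-u\|_\mu\le2C_1\kappa\}.
\]
Every $w\in X$ satisfies $\sup_J\|w-u\|_{H^k}\le1$, so \eqref{eq:contr} holds on $X$. Together with Proposition \ref{prop:res}, this shows that
\[
\|\mathcal Tw-u\|_\mu\le\tfrac12\|w-u\|_\mu+\|\mathcal Tu-u\|_\mu\le2C_1\kappa,\qquad w\in X .
\]
Thus $\mathcal T$ is a contraction of $X$ into itself. Its fixed point $w$ solves \eqref{eq:w} on $J$, and
\[
\sup_J\big\|\psi^\eps-\chi e^{-i\varphi^\eps}\big\|_{H^k}=\sup_J\|w-u\|_{H^k}\le2C_1e^{\mu|J|}\kappa .
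\]
Finally, any two solutions in $C(J;H^k)$ take values in some common ball. Estimate \eqref{eq:contr}, with $\Lambda$ and $\mu$ chosen for that ball, shows that they coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
It suffices to show that $\xi:J\to H^k$ is Lipschitz, since then $\kappa=O(\eps)$. In case (a), $f=-iLv_1$ belongs to $C^1(J;H^k)$, and by \eqref{eq:f} so does $\xi$. In case (b), differentiate $L\chi=0$ and apply $Q$ to get $B\xi=-Q\dot V\chi$. Then $\xi=-B^{-1}Q\dot V\chi$ is Lipschitz by Lemma \ref{lem:B}.
\end{proof}

\section{Extensions and limitations}\label{sec:ext}

\subsection{Weaker couplings}
The constants $c$ and $C$ depend on $\lambda$ only through an upper bound for $|\lambda|$. We may therefore replace $\lambda$ by $\lambda\eps^{\alpha-1}$ for any real $\alpha\ge1$. This shows that Theorem \ref{thm:main} holds for the coupling $\lambda\eps^\alpha$, with $\eps^{\alpha-1}\theta$ in place of $\theta$. In particular, the intermediate regime $1<\alpha<2$ discussed in \cite[Section 5.1.3]{Sp} needs no separate argument.

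\subsection{The role of regularity in time}
The term $\omega(\eps)$ cannot be omitted from Theorem \ref{thm:main}. The obstruction is resonant driving, a well-known source of non-adiabatic transitions \cite{Am}.

\begin{proposition}\label{prop:example}
Let $d=1$, $\lambda=0$, $I=\R$, $t_0=-1$ and $J=[-1,2\pi]$. There are $V$, $E$, $\chi$ as in Theorem \ref{thm:main}, with $V$ and $\chi$ independent of time for $t\le0$ and with $\omega(\eps)=O(\sqrt\eps)$, such that the solution with $\psi^\eps_{\rm in}=\chi(t_0)$ satisfies
\[
\limsup_{\eps\to0}\ \eps^{-1/2}\sup_{t\in J}\big\|\psi^\eps(t)-\chi(t)e^{-i\varphi^\eps(t)}\big\|_{L^2}>0 .
\]
\end{proposition}

Since nothing depends on time near $t_0$, all the $v_n(t_0)$ vanish. These data therefore satisfy \eqref{eq:prepared} with $\gamma^\eps=0$.

\begin{proof}
Let $b(t)=0$ for $t\le0$, and
\[
b(t)=\sum_{j\ge1}2^{-j/2}\sin(2^jt)\quad\text{for }t\ge0,\qquad a(t)=\int_0^tb(r)\,dr .
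\]
Both functions are bounded, and $|b(t)-b(r)|\le\sum_j2^{-j/2}\min(2,2^j|t-r|)\le C|t-r|^{1/2}$. Hence $V(t,x)=-3\sech^2(x-a(t))$ belongs to $C^1_{\rm b}(\R;\mathcal S(\R))$. Direct differentiation shows that the P\"oschl--Teller operator $-\frac12\partial_x^2-3\sech^2x$ has the eigenfunctions
\[
\chi_0=\tfrac{\sqrt3}2\sech^2x,\qquad\phi_0=\sech x\tanh x,
\]
with eigenvalues $-2$ and $-\frac12$. These are isolated and simple, as are all negative eigenvalues for a Schwartz potential on the line. Take $E=-2$, $\chi(t)=\chi_0(\cdot-a(t))$ and $\phi(t)=\phi_0(\cdot-a(t))$. Then $u=\chi$ and $\xi=-b\,\chi_0'(\cdot-a)$, so $\omega(\eps)=O(\sqrt\eps)$. Moreover,
\[
L\phi=\tfrac32\phi,\qquad\langle\chi,\phi\rangle=0,\qquad\langle\chi,\dot\phi\rangle=-qb,\qquad q=\sqrt3\int_\R\sech^3x\tanh^2x\,dx>0 .
\]

Let $w$ solve \eqref{eq:w}, and put $\eta=w-\chi$ and $\nu=\frac3{2\eps}$. Since $\langle\eta,\phi\rangle=\langle w,\phi\rangle$,
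\[
\frac d{dt}\Big(e^{i\nu t}\langle\eta,\phi\rangle\Big)=e^{i\nu t}\langle w,\dot\phi\rangle=e^{i\nu t}\big(-qb+\langle\eta,\dot\phi\rangle\big).
\]
Integration over $[0,2\pi]$ yields
\[
q\,\Big|\int_0^{2\pi}e^{i\nu t}b(t)\,dt\Big|\le C\sup_J\|\eta\|_{L^2}=C\sup_J\big\|\psi^\eps-\chi e^{-i\varphi^\eps}\big\|_{L^2}.
\]
For $\eps=3\cdot2^{-j-1}$ we have $\nu=2^j$, and the left-hand side equals $q\pi2^{-j/2}=q\pi\sqrt{2\eps/3}$. Letting $j\to\infty$ proves the claim.
\end{proof}

\end{document}
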